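\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\gab{\mathcal{G}}
\def\GS{S^{1/2}_{1/2}}
\def\OO{\mathcal{O}}
\def\cyc{\mathcal{C}}
\def\PP{\mathcal{P}}
\def\BB{\mathcal{B}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}

\title{Orthonormal Gabor systems with Gaussian decay\\
near the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hughes, Israel, and Mayeli asked whether time-frequency shifts of a single
window can fill almost all of a large region of phase space with
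exponentially small error. We answer this question affirmatively in every
dimension, with an exactly orthonormal system and with a window that, up to
dilation, does not depend on the region. To this end we construct
orthonormal Gabor systems whose window has Gaussian decay in both time and
frequency, on all planar lattices whose volume belongs to a dense subset of
$(1,\infty)$. Equivalently, there are tight Gabor frames with Gaussian decay
and redundancy arbitrarily close to one. We first treat sparse lattices by
a contraction argument, and then approach the critical density by algebraic
operations on Zak transforms. Metaplectic transforms take care of the shape
of the lattice.
\end{abstract}

\section{Introduction}\label{intro}

Three properties are desirable in a Gabor system: orthogonality, high
density, and good time-frequency localization. Each has a natural limit. An
orthonormal Gabor system requires a lattice of volume at least one. The
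Balian--Low theorem excludes volume exactly one if the window is well
localized, and by Hardy's theorem a window and its Fourier transform cannot
both decay faster than every Gaussian, see~\cite{Gro01}. It is therefore
natural to ask whether orthogonality and Gaussian decay are compatible on
lattices whose volume is arbitrarily close to one.

The usual construction of an orthonormal system applies the inverse square
root of the Gram operator to a Gaussian. This gives exponential decay in
time and frequency~\cite{DJJ91,BJ00}. One cannot expect more from this
method, since the symbol to be inverted has complex zeros; the same effect
limits the decay of the canonical dual window~\cite{Jan96}.
Janssen~\cite{Jan94} found non-canonical dual windows of the Gaussian that
do have Gaussian decay. Biorthogonality to a given system is a linear
condition, however, whereas orthogonality is a quadratic one. We know of no
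earlier construction of orthonormal Gabor systems with Gaussian decay near
the critical density.

Our main motivation comes from time-frequency limiting. Let $I$ and $J$ be
intervals with $c=|I|\,|J|$ large. There are about $c$ orthogonal functions
that are essentially limited to $I$ in time and to $J$ in frequency.
Kulikov~\cite{Kul24} proved that for $(1-\delta)c$ of them the error is
exponentially small in $c$. His proof uses shifted Hermite functions of
many different orders. Hughes, Israel, and Mayeli
\cite[Open Problem~1]{HIM26} asked whether the same can be achieved by
time-frequency shifts of a \emph{single} smooth window, which are to be
orthogonal up to an exponentially small error. They also asked whether
this extends to products of balls in higher dimensions. Their formulation
allows the window to be redesigned for each $I$ and $J$. We will show that
not even this freedom is needed.

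The question also has an interpretation in wireless communication.
Orthonormal Gabor systems serve as transmission pulses in multicarrier
modulation. There the reciprocal of the volume is the spectral efficiency,
while the decay of the window governs interference and out-of-band
emission, see~\cite{SB03}. In this language we ask whether Gaussian decay
forces a definite loss of spectral efficiency.

In Section~\ref{s:sparse} we construct orthonormal Gabor systems with
Gaussian decay for all planar lattices of volume at least $18$. In
Section~\ref{s:crit} we obtain them for a dense set of volumes in
$(1,\infty)$ (Theorem~\ref{main}). The difficulty is that inverses and
square roots destroy Gaussian decay, so this step must rely on exact
algebraic identities. In Section~\ref{s:pack} we solve both parts of the
problem of Hughes, Israel, and Mayeli (Theorem~\ref{packing}).

Several of our tools are classical. We use the matrix-valued Zak transform
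of Zibulski and Zeevi~\cite{ZZ97}, and the connection between Gabor systems
and projective modules over tori, see~\cite{Rie83,Lue11}. Direct images and
tensor products of coprime ranks appear as in Atiyah's work on elliptic
curves~\cite{Ati57}, and our basic isomorphism is Clifford
multiplication~\cite{ABS64}. The principle that divisibility turns stable
comparison of projections into actual comparison comes from the theory of
$C^*$-algebras~\cite{BKR92,Ror92}. Since the functional calculus of that
theory is not available here, we prove the versions that we need.

\subsection{Notation}\label{ss:not}

Background on Gabor analysis can be found in~\cite{Gro01}. We write
$\hat g(\xi)=\int g(t)e^{-2\pi i t\cdot\xi}\,dt$ and
\[
\pi(x,\xi)g(t)=e^{2\pi i \xi\cdot t}g(t-x),\qquad (x,\xi)\in\RR^{2d}.
\]
For a lattice $\Lambda=A\ZZ^{2d}$, whose volume is $|\det A|$, we set
$\gab(g,\Lambda)=\{\pi(\lambda)g\}_{\lambda\in\Lambda}$. This system is
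orthonormal if and only if $\ip{g}{\pi(\lambda)g}=\delta_{\lambda,0}$ for
all $\lambda\in\Lambda$.

The Gelfand--Shilov space $\GS(\RR^d)$ consists of the functions $g$ that
extend to entire functions with
\[
|g(x+iy)|\le Ce^{-a|x|^2+b|y|^2},\qquad x,y\in\RR^d,
\]
for some $a,b,C>0$. It is invariant under invertible linear substitutions
and under multiplication by chirps. It is also invariant under the Fourier
transform, as one sees by moving the contour in the integral for
$\hat g(\xi+i\eta)$ to $y=-\pi\xi/b$. In particular, if $g\in\GS$, then both
$g$ and $\hat g$ have Gaussian decay.

For each symplectic matrix $A$ there is a unitary \emph{metaplectic
transform} $\mu(A)$ such that $\mu(A)\pi(\lambda)\mu(A)^{-1}$ is a unimodular
multiple of $\pi(A\lambda)$ for all $\lambda\in\RR^{2d}$. It is a product of
operators of the three kinds just mentioned~\cite[Chapter~4]{Fol89}, and
hence preserves $\GS$.

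\section{Orthonormal Gabor systems -- the sparse case}\label{s:sparse}

We begin by reducing general lattices to rectangular ones. This use of
metaplectic transforms is standard; for Wilson bases it appears in the work
of Kutyniok and Strohmer~\cite{KS05}.

\begin{lemma}\label{shape}
Let $\Lambda,\Lambda'\subset\RR^2$ be lattices of the same volume. If
$\gab(g,\Lambda)$ is orthonormal for some $g\in\GS(\RR)$, then
$\gab(g',\Lambda')$ is orthonormal for some $g'\in\GS(\RR)$.
\end{lemma}

\begin{proof}
Choosing positively oriented bases, we find a matrix $A$ of determinant one
with $A\Lambda=\Lambda'$. In dimension two such a matrix is symplectic, and
we take $g'=\mu(A)g$.
\end{proof}

\begin{definition}
A number $V>0$ is a \emph{Gaussian volume} if for one, and hence for every,
lattice $\Lambda\subset\RR^2$ of volume $V$ there exists $g\in\GS(\RR)$ such
that $\gab(g,\Lambda)$ is orthonormal.
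\end{definition}

On a sparse lattice we can cancel the inner product at $\lambda$ by the
interaction of two small Gaussians placed at $\pm\lambda/3$. Their weights
are chosen so that this pair dominates all other pairs, uniformly in
$\lambda$.

\begin{theorem}\label{seed}
Every $V\ge18$ is a Gaussian volume.
\end{theorem}

\begin{proof}
Let $\Lambda=\sqrt V\,\ZZ^2$ and $\varphi(t)=2^{1/4}e^{-\pi t^2}$. Recall that
$|\ip{\pi(w)\varphi}{\pi(w')\varphi}|=e^{-\pi|w-w'|^2/2}$. For a bounded
sequence $c=(c_\mu)_{\mu\in\Lambda}$ put
\[
g_c=\sum_{\mu\in\Lambda}c_\mu\,e^{-\pi|\mu|^2/18}\,\pi(\mu/3)\varphi .
\]
If $\mu=3(u,v)$, then at the point $x+iy$ the corresponding term has modulus
\[
2^{1/4}|c_\mu|\,e^{-\frac\pi2(u^2+v^2)-2\pi vy-\pi(x-u)^2+\pi y^2}
\le 2^{1/4}|c_\mu|\,e^{-\frac\pi4(u^2+v^2)}\,e^{-\frac\pi5x^2+5\pi y^2}.
\]
Thus $g_c\in\GS(\RR)$. The identity
\[
|\mu|^2+|\nu|^2+|\mu-\nu-3\lambda|^2
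=3|\lambda|^2+|\mu-\lambda|^2+|\nu+\lambda|^2+|\mu-\nu-2\lambda|^2
\]
shows that, for $\lambda\in\Lambda$,
\begin{equation}\label{gram}
\ip{g_c}{\pi(\lambda)g_c}
=e^{-\pi|\lambda|^2/6}\sum_{\mu,\nu\in\Lambda}
K_\lambda(\mu,\nu)\,c_\mu\overline{c_\nu},
\end{equation}
where $K_\lambda$ does not depend on $c$ and satisfies
\[
|K_\lambda(\lambda,-\lambda)|=1,\qquad
|K_\lambda(\mu,\nu)|\le e^{-\frac\pi{18}(|\mu-\lambda|^2+|\nu+\lambda|^2)}.
\]
Since $V\ge18$, we obtain
\begin{equation}\label{offdiag}
\sum_{(\mu,\nu)\ne(\lambda,-\lambda)}|K_\lambda(\mu,\nu)|
\le\Big(\sum_{n\in\ZZ}e^{-\pi n^2}\Big)^4-1<1.087^4-1<\frac25 .
\end{equation}

Let $\Lambda^+$ contain exactly one point of each pair $\pm\lambda\neq0$. We
fix $c_\mu=1$ for $\mu\notin\Lambda^+$ and consider the equations
\[
c_\lambda=-K_\lambda(\lambda,-\lambda)^{-1}
\sum_{(\mu,\nu)\ne(\lambda,-\lambda)}K_\lambda(\mu,\nu)\,
c_\mu\overline{c_\nu},\qquad\lambda\in\Lambda^+ .
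\]
By~\eqref{offdiag} the right-hand side maps the closed unit ball of
$\ell^\infty(\Lambda^+)$ into itself with Lipschitz constant at most $4/5$.
Hence there is a solution in this ball. For this solution \eqref{gram}
vanishes on $\Lambda^+$, and by symmetry also on $-\Lambda^+$. Finally,
\eqref{gram} and \eqref{offdiag} with $\lambda=0$ give $\|g_c\|_2^2\ge3/5$,
so that $g_c$ can be normalized.
\end{proof}

\section{Orthonormal Gabor systems -- the nearly critical case}
\label{s:crit}

For a rational volume $p/q$ the Zak transform turns an orthonormal Gabor
system into an isometric embedding of a vector bundle of rank $q$ into one
of rank $p$. We will factor this embedding through a trivial bundle. First
we set up a class of bundles that keeps track of Gaussian decay.

Let $\OO$ be the algebra of entire functions $f(t,\omega)$ on $\CC^2$ that
are $1$-periodic in $\omega$ and satisfy
$|f(t,\omega)|\le Ce^{C(|t|^2+|\omega|^2)}$ for some $C=C(f)>0$. For a
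matrix $T$ over $\OO$ let $T^*(t,\omega)$ be the conjugate transpose of
$T(\bar t,\bar\omega)$. This is again a matrix over $\OO$, and it is the
usual adjoint at real points. It suffices to check identities between such
matrices at real points. We write $z=e^{2\pi i\omega}$ and often suppress
$\omega$. A \emph{monomial matrix} is a square matrix with exactly one
nonzero entry in each row and each column, every such entry being an integer
power of $z$.

\begin{definition}
A \emph{bundle} is a pair $E=(U,P)$, where $U$ is a monomial matrix and $P$
is a matrix over $\OO$ with
\[
P=P^*=P^2,\qquad P(t+1)=UP(t)U^*.
\]
Its \emph{rank} is the constant $\operatorname{tr}P$. An \emph{embedding} of
$E$ into $E'=(U',P')$ is a matrix $T$ over $\OO$ with
\[
T(t+1)=U'T(t)U^*,\qquad T^*T=P,\qquad P'T=T.
\]
If such a matrix exists we write $E\preceq E'$. If it also satisfies
$TT^*=P'$, we write $E\cong E'$.
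\end{definition}

The relation $\preceq$ is transitive. It is compatible with direct sums and
tensor products, which are formed by block sums and Kronecker products. If
$T$ embeds $E$ into $E'$, then
\begin{equation}\label{complement}
E'\cong E\oplus(U',P'-TT^*).
\end{equation}
We denote the $m$-fold direct sum of $E$ by $mE$. An integer $n\ge0$ also
stands for the trivial bundle $(I_n,I_n)$. For $\sigma\in\ZZ$ we put
$L^\sigma=(z^\sigma,1)$, and $L=L^1$. If $x$ is a real number, then
$x\preceq E$ means that $n\preceq E$ for some nonnegative integer $n\ge x$,
and $E\preceq x$ means that $E\preceq n$ for some integer $0\le n\le x$.

Suppose that the permutation underlying an $n\times n$ monomial matrix $U$
is a single cycle, and that the product of the nonzero entries of $U$ is
$z^\sigma$. Then we write $\cyc(n,\sigma)=(U,I_n)$. Any two such matrices
are conjugate by a monomial matrix, so $\cyc(n,\sigma)$ is well defined up
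to $\cong$. The Chinese remainder theorem yields
\begin{equation}\label{crt}
\cyc(n,\sigma)\otimes\cyc(n',\sigma')\cong\cyc(nn',\sigma n'+\sigma'n)
\qquad\text{if }\gcd(n,n')=1.
\end{equation}

The next proposition provides the link with Gabor systems.

\begin{proposition}\label{bridge}
Let $p,q$ be positive integers and let $\alpha,\beta\in\ZZ$ satisfy
$\alpha q+\beta p=1$. Then $p/q$ is a Gaussian volume if and only if
$\cyc(q,-\beta)\preceq\cyc(p,\alpha)$.
\end{proposition}

\begin{proof}
We use the lattice $\Lambda=p\ZZ\times q^{-1}\ZZ$. For $g\in\GS(\RR)$ define
\[
Z(t,\omega)=\sum_{l\in\ZZ}g(t+pql)z^{-l}.
\]
The bound on $g$ gives $Z\in\OO$, and $Z(t+pq)=zZ(t)$. Conversely, let
$Z\in\OO$ satisfy this relation and set $g(t)=\int_0^1Z(t,\omega)\,d\omega$.
Then $g(t+pql)=\int_0^1Z(t,\omega)z^l\,d\omega$. Moving the contour to
$\operatorname{Im}\omega=\pi l/C$, where $C=C(Z)$, we get
\[
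|g(x+pql+iy)|\le C'e^{Cy^2-\pi^2l^2/C},\qquad 0\le x\le pq,\quad l\in\ZZ.
\]
Hence $g\in\GS(\RR)$, and $Z$ arises from $g$ as above.

Now consider the $p\times q$ matrix
\begin{equation}\label{ZZ}
T_{k,n}(t)=\sqrt q\,Z(t+qk+pn),\qquad 0\le k<p,\quad 0\le n<q,
\end{equation}
and the $q$-periodic functions
$H_s(t)=q\sum_{k\in\ZZ}\overline{g(t+qk)}\,g(t+qk+ps)$ on $\RR$, where
$s\in\ZZ$. Direct computation gives
\begin{align*}
\ip{\pi(-ps,m/q)g}{g}&=\frac1q\int_0^qH_s(t)e^{2\pi imt/q}\,dt,\\
(T^*T)_{n,n'}(t)&=\sum_{j\in\ZZ}H_{n'-n+qj}(t+pn)\,z^{-j}.
\end{align*}
Thus both the orthonormality of $\gab(g,\Lambda)$ and the identity
$T^*T=I_q$ are equivalent to $H_s\equiv\delta_{s,0}$ for all $s$.

It remains to identify the matrices of the form~\eqref{ZZ}. Extend an
arbitrary $p\times q$ matrix $T$ over $\OO$ to all indices in $\ZZ^2$ by
$T_{k+p,n}=T_{k,n+q}=zT_{k,n}$. If $T$ has the form~\eqref{ZZ}, then
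\begin{equation}\label{shift}
T_{k,n}(t+1)=T_{k+\alpha,n+\beta}(t).
\end{equation}
Conversely, assume~\eqref{shift}. Since $(k,n)-(qk+pn)(\alpha,\beta)$ is an
integer multiple of $(p,-q)$, we have $T_{k,n}(t)=T_{0,0}(t+qk+pn)$. So
\eqref{ZZ} holds with $Z=q^{-1/2}T_{0,0}$, and $Z(t+pq)=zZ(t)$.

Let $S_n$ be the monomial matrix
$(v_0,\dots,v_{n-1})\mapsto(v_1,\dots,v_{n-1},zv_0)$. Then \eqref{shift}
reads $T(t+1)=S_p^\alpha\,T(t)\,U^*$, where $U$ is $S_q^\beta$ with $z$
replaced by $z^{-1}$. Since $\gcd(\alpha,p)=\gcd(\beta,q)=1$, we have
$(S_p^\alpha,I_p)=\cyc(p,\alpha)$ and $(U,I_q)=\cyc(q,-\beta)$. This
completes the proof.
\end{proof}

We need two operations on bundles. For $\sigma\in\ZZ$ let $D_\sigma$ be the
substitution $\omega\mapsto\sigma\omega$. For an integer $k\ge1$ let $\Pi_k$
replace each projection or embedding $T(t)$ by
\[
\operatorname{diag}\Big(T\big(\tfrac tk\big),T\big(\tfrac{t+1}k\big),\dots,
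T\big(\tfrac{t+k-1}k\big)\Big),
\]
and the monomial matrix $U$ of a bundle by the monomial matrix
\[
(v_0,\dots,v_{k-1})\mapsto(v_1,\dots,v_{k-1},Uv_0).
\]
Both operations respect $\oplus$, $\preceq$, and $\cong$. The first
preserves the rank, while the second multiplies it by $k$. We have
\begin{equation}\label{push}
\Pi_kD_\sigma\,\cyc(n,\sigma')\cong\cyc(kn,\sigma\sigma'),\qquad
\Pi_kD_\sigma\,n\cong kn .
\end{equation}
The first formula is immediate. For the second, the monomial matrix of
$\Pi_k1$ is a constant permutation matrix. If we write it as $e^{iH}$ with
$H$ Hermitian, then $e^{itH}$ gives $k\cong\Pi_k1$.

We now translate Theorem~\ref{seed} into this language.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] For each integer $\ell\ge18$ there is a bundle $F_\ell$ of
rank $\ell-1$ with $\cyc(\ell,1)\cong1\oplus F_\ell$.
\item[\rm(ii)] We have $\cyc(n,\sigma)\preceq18n$ for all $n\ge1$ and
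$\sigma\in\ZZ$. In particular $L^\sigma\preceq18$.
\item[\rm(iii)] For each bundle $E$ of positive rank there is an integer $m$
with $E\preceq m$ and $1\preceq mE$.
\item[\rm(iv)] We have
$\displaystyle\bigoplus_{j\ \mathrm{even}}\binom{18}{j}L^j\cong
\bigoplus_{j\ \mathrm{odd}}\binom{18}{j}L^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Theorem~\ref{seed} and Proposition~\ref{bridge}, with $p=\ell$,
$q=\alpha=1$, and $\beta=0$, give $1\preceq\cyc(\ell,1)$. Now
apply~\eqref{complement}.

(ii) Let $T$ embed $1$ into $(S_{18},I_{18})$ and put $s(t)=T(18t)$. Since
$S_{18}^{18}=zI_{18}$, the column $s\in\OO^{18}$ satisfies
\begin{equation}\label{unit}
s(t+1)=z\,s(t),\qquad s^*s=1 .
\end{equation}
This says that $L^{-1}\preceq18$. We apply $\Pi_nD_{-\sigma}$ and
use~\eqref{push}.

(iii) The bundle $E=(U,P)$ embeds into $(U,I)$, which is a direct sum of
bundles $\cyc(n,\sigma)$. By (ii) there is an embedding $T$ of $E$ into some
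$m$. Stack the $m$ columns of $T^*$ into one column. At real points its
squared length is $\operatorname{tr}(TT^*)=\operatorname{tr}P$, a positive
constant. After normalization this column embeds $1$ into $mE$.

(iv) Let $e$ be exterior multiplication by $s$ on the exterior algebra
$\bigwedge\CC^{18}$. Then $e^2=0$ and $ee^*+e^*e=(s^*s)I=I$. Hence $e+e^*$
is unitary, and it maps the even part onto the odd part. Let $U$ act as
$z^j$ on $\bigwedge^j\CC^{18}$. By~\eqref{unit} we have
$e(t+1)=z\,e(t)=Ue(t)U^*$, and therefore also $e^*(t+1)=Ue^*(t)U^*$. The
restriction of $e+e^*$ to the even part is the required isomorphism.
\end{proof}

The constant $18$ in (ii) is far too large for our purpose. We show next
that this loss disappears if many copies of a bundle are treated at once.

\begin{definition}
A bundle $E$ of rank $r\ge1$ is \emph{asymptotically trivial} if for every
$\delta\in(0,1)$ there is a constant $M\ge 0$ such that
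\begin{equation}\label{asym}
r\big((1-\delta)m-M\big)\preceq mE\preceq r\big((1+\delta)m+M\big)
\qquad\text{for all integers }m\ge0.
\end{equation}
\end{definition}

By~\eqref{push}, if $E$ satisfies \eqref{asym}, then so does every bundle
$\Pi_kD_\sigma E$, with its own rank and with the \emph{same} $\delta$ and
$M$. This uniformity will be essential.

\begin{lemma}\label{cancel}
Let $E$ have rank $r\ge1$. Suppose that for every $\delta\in(0,1)$ there are
a bundle $Y$ and integers $m_0\ge1$, $u\ge(1-\delta)m_0r$, and
$v\le(1+\delta)m_0r$ with
\[
u\oplus Y\preceq m_0E\oplus Y\preceq v\oplus Y .
\]
Then $E$ is asymptotically trivial.
\end{lemma}

\begin{proof}
Using the same copy of $Y$ repeatedly, we obtain
$ku\oplus Y\preceq km_0E\oplus Y\preceq kv\oplus Y$ for all $k\ge0$. By
Lemma~\ref{basic}(iii) there is an integer $w$ with $Y\preceq w$ and
$Y\preceq wE$. Therefore
\[
ku\preceq(km_0+w)E\qquad\text{and}\qquad km_0E\preceq kv+w .
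\]
We take $k=\lfloor(m-w)/m_0\rfloor$ in the first relation, if $m\ge w$, and
$k=\lceil m/m_0\rceil$ in the second. This gives \eqref{asym} with
$M=2m_0+w$. For $m<w$ the lower bound is trivial.
\end{proof}

\begin{proposition}\label{trivial}
The bundles $L$ and $F_\ell$, $\ell\ge18$, are asymptotically trivial.
\end{proposition}

\begin{proof}
We start with $L$. Let $b_0,\dots,b_{17}$ be the Lagrange basis polynomials
for the nodes $0,\dots,17$, and let $N$ be a positive integer. Interpolating
the polynomial $(Ny)^j$ and evaluating at $y=1/N$ gives
\[
\sum_{i=0}^{17}b_i(1/N)\,(Ni)^j=1,\qquad j=0,\dots,17.
\]
Applying $(x\frac{d}{dx})^j$, we conclude that $x-\sum_ib_i(1/N)x^{Ni}$ has a
zero of order at least $18$ at $x=1$. Let $m_0$ be a common denominator of
the rational numbers $b_i(1/N)$, and put
$c_i=m_0\big(b_i(1/N)-\delta_{i,0}\big)\in\ZZ$. Then
\begin{equation}\label{poly}
m_0x-m_0-\sum_{i=0}^{17}c_ix^{Ni}=(1-x)^{18}Q(x),\qquad Q\in\ZZ[x].
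\end{equation}
Let $w=18\sum_i|c_i|$. Since $b_i(0)=\delta_{i,0}$, we can choose $N$ so
large that $w\le\delta m_0$.

Split polynomials according to the signs of their coefficients,
\[
(1-x)^{18}=A_0-A_1,\qquad Q=Q_0-Q_1,\qquad \sum_ic_ix^{Ni}=R_0-R_1 .
\]
Then \eqref{poly} becomes
\[
m_0x+R_1+A_0Q_1+A_1Q_0=m_0+R_0+A_0Q_0+A_1Q_1 .
\]
All coefficients here are nonnegative integers, so we may substitute $L$ for
$x$. Lemma~\ref{basic}(iv) states that $A_0(L)\cong A_1(L)$. With
$Y_0=A_0(L)\otimes(Q_0+Q_1)(L)$ we arrive at
\[
m_0L\oplus R_1(L)\oplus Y_0\cong m_0\oplus R_0(L)\oplus Y_0 .
\]
Lemma~\ref{basic}(ii) gives $R_0(L)\preceq w$ and $R_1(L)\preceq w$. Hence,
for $Y=w\oplus Y_0$,
\[
(m_0-w)\oplus Y\preceq m_0L\oplus Y\preceq(m_0+w)\oplus Y ,
\]
and Lemma~\ref{cancel} shows that $L$ is asymptotically trivial.

It follows that $\Pi_\ell L\cong\cyc(\ell,1)\cong1\oplus F_\ell$ is
asymptotically trivial. Thus for large $m$ there are integers
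$u\ge(1-\delta/2)m\ell$ and $v\le(1+\delta/2)m\ell$ with
\[
(u-m)\oplus m\preceq mF_\ell\oplus m\preceq(v-m)\oplus m .
\]
Since $\ell/2\le\ell-1$, we have $u-m\ge(1-\delta)m(\ell-1)$ and
$v-m\le(1+\delta)m(\ell-1)$. So Lemma~\ref{cancel} applies to $F_\ell$ with
$Y=m$.
\end{proof}

Proposition~\ref{bridge} involves only one copy of each bundle. If the rank
is highly divisible, then \eqref{crt} allows us to find the necessary
multiplicities inside this one copy.

\begin{proposition}\label{divisible}
Let $\ell_0,\dots,\ell_j$ be distinct primes greater than $18$, put
$\kappa=\prod_{i=1}^j(1-1/\ell_i)$, and let $\varepsilon\in(0,1)$. Then there
is an integer $h\ge1$ such that
\[
(1-\kappa-\varepsilon)n\preceq\cyc(n,\sigma)\preceq
(1+17\kappa+\varepsilon)n
\]
for every positive multiple $n$ of $(\ell_0\cdots\ell_j)^h$ and every
$\sigma\in\ZZ$.
\end{proposition}

\begin{proof}
We use induction on $j$. For $j=0$ we have $\kappa=1$, and the claim follows
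from Lemma~\ref{basic}(ii).

Let $j\ge1$. Put $\ell=\ell_j$, $\kappa'=\prod_{i=1}^{j-1}(1-1/\ell_i)$, and
$\delta=\varepsilon/21$. Choose $M$ such that \eqref{asym} holds for both
$L$ and $F_\ell$. Take $h$ so large that the claim holds for
$\ell_0,\dots,\ell_{j-1}$ with $\delta$ in place of $\varepsilon$, and that
$M\le\delta\min(\ell^{h-1},\ell_0^h)$.

Write $n=k\ell n'$, where $k\ell$ is the largest power of $\ell$ dividing
$n$. Then $M\le\delta k$ and $M\le\delta n'$. Choose
$\sigma_1,\sigma'\in\ZZ$ with $\sigma=\sigma_1n'+\sigma'k\ell$, and set
\[
E=\Pi_{n'}D_{\sigma'}L\cong\cyc(n',\sigma'),\qquad
F=\Pi_kD_{\sigma_1}F_\ell .
\]
These bundles have ranks $n'$ and $k(\ell-1)$, and both satisfy \eqref{asym}
with our $\delta$ and $M$. By Lemma~\ref{basic}(i) and \eqref{push} we have
$\cyc(k\ell,\sigma_1)\cong k\oplus F$. Hence \eqref{crt} gives
\begin{equation}\label{split}
\cyc(n,\sigma)\cong kE\oplus(F\otimes E).
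\end{equation}
For the first summand, \eqref{asym} yields
\begin{equation}\label{first}
(1-2\delta)\frac n\ell\preceq kE\preceq(1+2\delta)\frac n\ell .
\end{equation}
By the induction hypothesis there are integers $u,v\ge0$ with
$u\preceq E\preceq v$ and
\[
(1-\kappa'-\delta)n'\le u\le n',\qquad v\le(1+17\kappa'+\delta)n'\le19n'.
\]
Thus $uF\preceq F\otimes E\preceq vF$. Applying \eqref{asym} to $F$ with
$m=u$ and $m=v$, we obtain
\begin{equation}\label{second}
(1-\kappa'-3\delta)\Big(1-\frac1\ell\Big)n\preceq F\otimes E\preceq
(1+17\kappa'+21\delta)\Big(1-\frac1\ell\Big)n .
\end{equation}
Since $\kappa=\kappa'(1-1/\ell)$, the claim follows by inserting
\eqref{first} and \eqref{second} into~\eqref{split}.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{main}
The Gaussian volumes are dense in $(1,\infty)$. That is, every open interval
in $(1,\infty)$ contains a number $V$ such that each lattice
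$\Lambda\subset\RR^2$ of volume $V$ carries an orthonormal system
$\gab(g,\Lambda)$ with $g\in\GS(\RR)$. In particular
\[
|g(t)|+|\hat g(t)|\le Ce^{-at^2},\qquad t\in\RR,
\]
for some $a,C>0$.
\end{theorem}

\begin{proof}
Let $1<V_1<V_2$, and choose $\varepsilon\in(0,\frac12)$ with
$1+18\varepsilon\le(1-2\varepsilon)V_1$. The sum of the reciprocals of the
primes diverges. Hence there are two disjoint finite families of primes as
in Proposition~\ref{divisible}, each with $\kappa\le\varepsilon$. They yield
coprime integers $p_0,q_0>1$ such that
\[
(1-2\varepsilon)n\preceq\cyc(n,\sigma)\preceq(1+18\varepsilon)n
\]
for all $\sigma$, whenever $n$ is a positive multiple of $p_0$ or of $q_0$.

Since $\log p_0/\log q_0$ is irrational, the numbers $p_0^i/q_0^j$ with
$i,j\ge1$ are dense in $(0,\infty)$. Choose $p=p_0^i$ and $q=q_0^j$ with
$V_1<p/q<V_2$, and integers $\alpha,\beta$ with $\alpha q+\beta p=1$. There
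are integers $u,v$ with
\[
\cyc(q,-\beta)\preceq v,\qquad u\preceq\cyc(p,\alpha),\qquad
v\le(1+18\varepsilon)q\le(1-2\varepsilon)p\le u .
\]
Therefore $\cyc(q,-\beta)\preceq\cyc(p,\alpha)$, and $p/q$ is a Gaussian
volume by Proposition~\ref{bridge}.
\end{proof}

The theorem carries over to symplectic lattices in all dimensions and to
tight frames.

\begin{corollary}\label{higher}
Let $V$ be a Gaussian volume and let $A$ be a symplectic $2d\times2d$
matrix. Then there is $g\in\GS(\RR^d)$ such that
\begin{enumerate}
\item[\rm(i)] $\gab(g,V^{1/2}A\ZZ^{2d})$ is orthonormal, and
\item[\rm(ii)] $\gab(g,V^{-1/2}A\ZZ^{2d})$ is a tight frame for
$L^2(\RR^d)$ of redundancy $V^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $A=I$ take the $d$-fold tensor power of a window for $V^{1/2}\ZZ^2$.
This gives (i), and (ii) follows from the duality between tight frames and
orthonormal systems on adjoint lattices~\cite[Section~7.3]{Gro01}. For
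general $A$ apply $\mu(A)$.
\end{proof}

\section{Packings of phase space by a single window}\label{s:pack}

For measurable sets $X,\Omega\subset\RR^d$ let $\PP_X$ and $\BB_\Omega$ be
the orthogonal projections given by $\PP_Xf=1_Xf$ and
$\widehat{\BB_\Omega f}=1_\Omega\hat f$. We measure the quality of a packing
as follows.

\begin{definition}
Unit vectors $\psi_1,\dots,\psi_N\in L^2(\RR^d)$ form an
\emph{$\varepsilon$-packing} of $X\times\Omega$ if
\[
|\ip{\psi_j}{\psi_k}|\le\varepsilon\quad(j\ne k)\qquad\text{and}\qquad
\sum_{j=1}^N\|\psi_j-\PP_X\BB_\Omega\PP_X\psi_j\|_2^2\le\varepsilon^2 .
\]
\end{definition}

With our normalization of the Fourier transform,
\cite[Open Problem~1]{HIM26} asks for a packing of $I\times J$ by at least
$(1-\delta)c$ time-frequency shifts of one smooth window, where $c=|I|\,|J|$
and $\varepsilon=e^{-\gamma c}$ with $\gamma=\gamma(\delta)>0$. Factors that
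are polynomial in $N$ can be absorbed into $\gamma$, so the precise way in
which the errors are summed plays no role.

\begin{theorem}\label{packing}
Let $d\ge1$ and $0<\delta<1$. There is a window $g\in\GS(\RR^d)$, depending
only on $d$ and $\delta$, with the following property. Let
$X,\Omega\subset\RR^d$ be bounded Jordan measurable sets of positive
measure. Then there exist $\gamma,c_0>0$ such that, for all $r,s>0$ with
$c=rs\ge c_0$, the set $rX\times s\Omega$ has an $e^{-\gamma c}$-packing
which
\begin{enumerate}
\item[\rm(i)] is orthonormal,
\item[\rm(ii)] has at least $(1-\delta)\,|rX|\,|s\Omega|$ elements, and
\item[\rm(iii)] consists of time-frequency shifts of
$(s/r)^{d/4}g\big(\sqrt{s/r}\;t\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{main} there is a Gaussian volume $V$ with $(1-\delta)V^d<1$.
Let $\Lambda=V^{1/2}\ZZ^{2d}$, and let $g\in\GS(\RR^d)$ be such that
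$\gab(g,\Lambda)$ is orthonormal (Corollary~\ref{higher}).

Put $\rho=\sqrt c$. The dilation in (iii) is a metaplectic transform that
takes packings of $\rho X\times\rho\Omega$ to packings of
$rX\times s\Omega$. We may therefore assume that $r=s=\rho$.

Choose finite unions of closed cubes $X'$ and $\Omega'$ in the interiors of
$X$ and $\Omega$ such that
\[
|X'|\,|\Omega'|>(1-\delta)V^d\,|X|\,|\Omega| .
\]
Let $\eta>0$ be a lower bound for their distances from the complements of
$X$ and $\Omega$, respectively. Consider the orthonormal family
\[
\psi_\lambda=\pi(\lambda)g,\qquad
\lambda\in\Lambda\cap\rho(X'\times\Omega').
\]
It has $(1+o(1))\,c^d\,|X'|\,|\Omega'|\,V^{-d}$ elements as $c\to\infty$,
which gives (ii) for large $c$. Since $g$ and $\hat g$ have Gaussian decay,
there are $a,C>0$, depending only on $g$, such that
\begin{align*}
\|\psi_\lambda-\PP_{\rho X}\BB_{\rho\Omega}\PP_{\rho X}\psi_\lambda\|_2
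&\le2\|\psi_\lambda-\PP_{\rho X}\psi_\lambda\|_2
+\|\psi_\lambda-\BB_{\rho\Omega}\psi_\lambda\|_2\\
&\le2\|g\|_{L^2(|t|\ge\eta\rho)}+\|\hat g\|_{L^2(|\xi|\ge\eta\rho)}
\le Ce^{-a\eta^2c}.
\end{align*}
The sum of the squares of these $O(c^d)$ quantities is at most
$e^{-a\eta^2c}$ for large $c$. The claim follows with $\gamma=a\eta^2/2$.
\end{proof}

Translations of $rX$ and $s\Omega$ are handled by one further time-frequency
shift. Thus the case $X=\Omega=[0,1]$ answers the first part of
\cite[Open Problem~1]{HIM26}. The case in which $X$ and $\Omega$ are the unit
ball answers the second part, with an error that is exponentially small in
the product of the radii. In both cases $\gamma$ depends only on $d$ and
$\delta$. For intervals, exponential decay in $c$ is the best possible order
even for a single function, by the asymptotics of the largest eigenvalue of
$\PP_I\BB_J\PP_I$ due to Fuchs~\cite{Fuc64}.

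\section{Conclusion}\label{s:conc}

Orthonormal Gabor systems with Gaussian decay in time and frequency exist at
densities arbitrarily close to the critical one, and so do tight Gabor
frames. Consequently one window suffices for exponentially accurate packings
of a prescribed fraction, less than one, of all large time-frequency regions
of the form $rX\times s\Omega$. For multicarrier modulation this means that
Gaussian decay does not in principle force a definite loss of spectral
efficiency. Our proof is not a practical design method, however. The
integers $p$ and $q$ are enormous, and we have not estimated the constants
$a$ and $C$ in Theorem~\ref{main}.

Two questions remain. We have shown that the Gaussian volumes include all
$V\ge18$ and a dense set of rational numbers in $(1,18)$, but we have not
shown that every $V>1$ is a Gaussian volume. The argument of
Section~\ref{s:crit} uses rationality and divisibility in an essential way.
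It would also be interesting to determine how fast the best decay rate $a$
has to deteriorate as $V$ tends to one.

\begin{thebibliography}{99}

\bibitem{Ati57}
{\sc M.~F. Atiyah}, {\em Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3), 7 (1957), pp.~414--452.

\bibitem{ABS64}
{\sc M.~F. Atiyah, R.~Bott, and A.~Shapiro}, {\em Clifford modules},
Topology, 3, suppl.~1 (1964), pp.~3--38.

\bibitem{BKR92}
{\sc B.~Blackadar, A.~Kumjian, and M.~R{\o}rdam}, {\em Approximately central
matrix units and the structure of noncommutative tori}, $K$-Theory, 6
(1992), pp.~267--284.

\bibitem{BJ00}
{\sc H.~B\"olcskei and A.~J.~E.~M. Janssen}, {\em Gabor frames,
unimodularity, and window decay}, J. Fourier Anal. Appl., 6 (2000),
pp.~255--276.

\bibitem{DJJ91}
{\sc I.~Daubechies, S.~Jaffard, and J.-L. Journ\'e}, {\em A simple Wilson
orthonormal basis with exponential decay}, SIAM J. Math. Anal., 22 (1991),
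pp.~554--572.

\bibitem{Fol89}
{\sc G.~B. Folland}, {\em Harmonic Analysis in Phase Space}, Princeton
University Press, Princeton, NJ, 1989.

\bibitem{Fuc64}
{\sc W.~H.~J. Fuchs}, {\em On the eigenvalues of an integral equation
arising in the theory of band-limited signals}, J. Math. Anal. Appl., 9
(1964), pp.~317--330.

\bibitem{Gro01}
{\sc K.~Gr\"ochenig}, {\em Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem{HIM26}
{\sc K.~Hughes, A.~Israel, and A.~Mayeli}, {\em Wave packet systems and
connections to spectral analysis of limiting operators}, arXiv:2601.06945,
2026.

\bibitem{Jan94}
{\sc A.~J.~E.~M. Janssen}, {\em Signal analytic proofs of two basic results
on lattice expansions}, Appl. Comput. Harmon. Anal., 1 (1994),
pp.~350--354.

\bibitem{Jan96}
{\sc A.~J.~E.~M. Janssen}, {\em Some Weyl--Heisenberg frame bound
calculations}, Indag. Math., 7 (1996), pp.~165--183.

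\bibitem{Kul24}
{\sc A.~Kulikov}, {\em Exponential lower bound for the eigenvalues of the
time-frequency localization operator before the plunge region}, Appl.
Comput. Harmon. Anal., 71 (2024), 101639.

\bibitem{KS05}
{\sc G.~Kutyniok and T.~Strohmer}, {\em Wilson bases for general
time-frequency lattices}, SIAM J. Math. Anal., 37 (2005), pp.~685--711.

\bibitem{Lue11}
{\sc F.~Luef}, {\em Projections in noncommutative tori and Gabor frames},
Proc. Amer. Math. Soc., 139 (2011), pp.~571--582.

\bibitem{Rie83}
{\sc M.~A. Rieffel}, {\em The cancellation theorem for projective modules
over irrational rotation $C^*$-algebras}, Proc. London Math. Soc. (3), 47
(1983), pp.~285--302.

\bibitem{Ror92}
{\sc M.~R{\o}rdam}, {\em On the structure of simple $C^*$-algebras tensored
with a UHF-algebra, II}, J. Funct. Anal., 107 (1992), pp.~255--269.

\bibitem{SB03}
{\sc T.~Strohmer and S.~Beaver}, {\em Optimal OFDM design for time-frequency
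dispersive channels}, IEEE Trans. Commun., 51 (2003), pp.~1111--1122.

\bibitem{ZZ97}
{\sc M.~Zibulski and Y.~Y. Zeevi}, {\em Analysis of multiwindow Gabor-type
schemes by frame methods}, Appl. Comput. Harmon. Anal., 4 (1997),
pp.~188--221.

\end{thebibliography}
\end{document}
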